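# Dimension-Preserving Saturated Embeddings of Infinite Posets into the Spectra of Noetherian UFDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which countable posets $X$ admit a saturated embedding into the spectrum of a local Noetherian UFD of dimension $\dim X$, and we do the same for local Noetherian domains. This extends a theorem of Baron and Loepp on finite posets. Their two conditions do not suffice for countable posets. They do suffice, in every cardinality, for finite-dimensional posets in which each nonminimal element lies below only finitely many elements. Consequently, for each $n$, one local UFD of dimension $n$ serves for all the $n$-dimensional finite posets in their theorem. Our rings can be chosen to contain any given field. A poset of cardinality $2^{\aleph_0}$ shows that countability cannot be dropped from the general criterion.

## 1. Introduction

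Hochster [10] described the prime spectra of commutative rings. Kaplansky's question of which posets are spectra of *Noetherian* rings remains open; see Li [11] for recent results in dimensions one and two. A more accessible problem is to decide which posets embed in such a spectrum with their saturated chains intact.

For finite posets much is known. After Nagata's examples of noncatenary domains [13], Heitmann [8] proved that every finite poset has a saturated embedding into the spectrum of a Noetherian domain. De Souza Doering and Lequain [5] obtained a refined embedding theorem for reduced rings by gluing maximal ideals. Colbert and Loepp [3] showed that Heitmann's domain can be taken to be a UFD. Baron and Loepp [1, Theorem 8.1] then proved that a finite poset $X$ has a saturated embedding into the spectrum of a local UFD of dimension $\dim X$ exactly when

- **(B1)** $X$ has a least node and a greatest node, and
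- **(B2)** every cover of a height one node has height two.

Bonat and Loepp [2] raised the embedding question for countably infinite posets. They, and later Dugan and Loepp [6], produced UFDs containing particular infinite noncatenary configurations. We settle the dimension-preserving problem for local UFDs and all countable posets.

The answer uses a combinatorial object that we call a *length system* (Definition 2.1). This is a poset $Y$ with a finite set $\Lambda(x,y)$ of "lengths" for each pair $x\le y$. Lengths add along chains, and each finite subset lies in a finite set $F$ from which every node looks like a node of $F$, up to a shift of all lengths.

**Main Theorem** (Theorem 6.1). *A countable poset $X$ has a dimension-preserving saturated embedding into the spectrum of a local UFD if and only if it is a subposet of a length system $Y$, containing the least node $\bot$ and the greatest node $\top$ of $Y$, such that:*

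- **(E1)** *$\Lambda(x,y)=\{1\}$ whenever $y$ covers $x$ in $X$;*
- **(E2)** *$\max\Lambda(\bot,\top)=\dim X$;*
- **(E3)** *$\max\Lambda(\bot,y)=2$ whenever $y$ covers a height one node in $X$;*
- **(E4)** *if $w\in Y$ and $1\in\Lambda(\bot,w)$, then at most one $x\in X$ satisfies $\bot<x\le w$.*

*The same statement holds for local domains with (E3) and (E4) omitted.*

If $X$ is finite and satisfies (B1) and (B2), take $Y=X$ and let $\Lambda(x,y)$ consist of the lengths of the saturated chains from $x$ to $y$. This recovers the theorem of Baron and Loepp. Even for finite posets we obtain more: the embedding preserves all heights, the characteristic is arbitrary, and the ring need only depend on $\dim X$ (Corollaries 6.2 and 6.3). Theorem 6.7 shows that the Main Theorem is false for arbitrary cardinalities, already in dimension three. We do not characterize the embeddable uncountable posets in general.

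After the preliminaries in Section 2, the proof has three parts. In Section 3 we extract a length system from the completion of a local domain. In Section 4 we realize length systems in explicit subrings of localized polynomial rings. In Section 5 we pass to a UFD. Section 6 contains the main theorem, its corollaries, and the examples.

Several ideas are borrowed. The finiteness axiom is a weighted form of Plotkin's condition on minimal upper bounds [14]. Its ring-theoretic prototype is McAdam's theorem [12] that all but finitely many covers of a prime $P$ have height $\operatorname{ht}P+1$. Gluing primes of different heights comes from [13] and [5], and the use of an extra variable to gain depth is modeled on [1]. Section 5 relies on Heitmann's method [9], as adapted in [3], and follows [1] and [2] in its treatment of height one primes.

**Notation and Conventions.** Rings are commutative with identity. A quasi-local ring has one maximal ideal, and a local ring is a Noetherian quasi-local ring. Posets are nonempty, their elements are called nodes, and "countable" includes "finite." Sets of integers are added elementwise.

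## 2. Poset Preliminaries

We write $x<_c y$ when $y$ *covers* $x$, that is, when $x<y$ and no node lies strictly between them. The *dimension* of a poset is the supremum of the lengths of its chains, and $\operatorname{ht}x$ is the dimension of $\{y:y\le x\}$. A map $\phi$ of posets is an *embedding* if $x\le y\iff\phi(x)\le\phi(y)$. An embedding is *saturated* if it preserves covers, and *dimension-preserving* if its source and target have equal dimension.

**Definition 2.1.** Let $Y$ be a poset with least node $\bot$ and greatest node $\top$. For $x,y\in Y$, let $\Lambda(x,y)$ be a finite set of integers that is nonempty exactly when $x\le y$. A *frame* is a finite set $F\subseteq Y$, containing $\bot$ and $\top$, such that for every $y\in Y$ there are $s\in F$ and $m\in\mathbb Z$ with
$$\Lambda(x,y)=\Lambda(x,s)+m\qquad\text{for all }x\in F.\tag{2.1}$$
We call $Y$ a *length system* if:

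- **(L1)** $\Lambda(x,x)=\{0\}$, and $\Lambda(x,y)$ consists of positive integers when $x<y$;
- **(L2)** $\Lambda(x,y)+\Lambda(y,z)\subseteq\Lambda(x,z)$;
- **(L3)** every finite subset of $Y$ is contained in a frame.

For $x\le y$ we put $d(x,y)=\max\Lambda(x,y)$.

Taking $x=s$ in (2.1) gives $\Lambda(s,y)=\{m\}$. Thus $s$ is the greatest node of $F$ below $y$. We call it the *base* of $y$ in $F$.

**Definition 2.2.** An *envelope* of a poset $X$ is a length system that contains $X$ as a subposet, has $\bot,\top\in X$, and satisfies (E1) and (E2). It is *factorial* if it also satisfies (E3) and (E4).

We will construct prime ideals one at a time, in an order of the following kind.

**Definition 2.3.** An *admissible ordering* of a length system $Y$ consists of a frame $F$ and a well-ordering $\prec$ of $Y\setminus F$ such that, for each $w\in Y\setminus F$, the set $G_w=F\cup\{y:y\prec w\}$ has these properties:

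- **(W1)** there are $a\in G_w$ and $m\in\mathbb Z$ with $\Lambda(x,w)=\Lambda(x,a)+m$ for all $x\in G_w$;
- **(W2)** only finitely many nodes of $G_w$ lie above $w$.

**Lemma 2.4.** *If a countable poset has an envelope, then it has one with an admissible ordering. The same holds for factorial envelopes.*

*Proof.* Choose frames $F_0\subseteq F_1\subseteq\cdots$ whose union contains the poset, and replace the envelope by this union. List $F_1\setminus F_0$, then $F_2\setminus F_1$, and so on, putting larger nodes before smaller ones in each block. With $F=F_0$, it suffices to show that each $G_w$ is a frame.

Suppose that $G$ is a frame with $F_i\subseteq G\subsetneq F_{i+1}$ and that $w$ is maximal in $F_{i+1}\setminus G$. If $y\ge w$, the base of $y$ in $F_{i+1}$ lies above $w$, so it belongs to $G\cup\{w\}$ and satisfies (2.1) for that set. If $y\not\ge w$, the base of $y$ in $G$ satisfies (2.1) for $G\cup\{w\}$. Hence $G\cup\{w\}$ is a frame. ∎

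The next two lemmas supply envelopes. Call a poset *graded* if it has finite dimension, satisfies (B1), and has $\operatorname{ht}y=\operatorname{ht}x+1$ whenever $x<_c y$.

**Lemma 2.5.** *A graded poset in which any two nodes have finitely many minimal upper bounds is a factorial envelope of itself.*

*Proof.* Put $\Lambda(x,y)=\{\operatorname{ht}y-\operatorname{ht}x\}$ for $x\le y$. Only (L3) needs proof. Start with a finite set containing $\bot$ and $\top$, and repeatedly adjoin the minimal upper bounds of pairs. A node first adjoined in round $j$ has height at least $j$, so the process ends with a finite set $F$. For each $y$, the nodes of $F$ below $y$ form a finite directed set. Its greatest element satisfies (2.1). ∎

**Lemma 2.6.** *Let $X$ satisfy (B1) and (B2), with $2\le\dim X<\infty$. Suppose that each node other than $\bot$ lies below only finitely many nodes. Then $X$ has a factorial envelope with an admissible ordering in which $\Lambda(x,y)$, for $x,y\in X$, is the set of lengths of the saturated chains of $X$ from $x$ to $y$.*

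*Proof.* Define $\Lambda$ on $X$ as stated. By recursion on height, define the *type* of a node by
$$\operatorname{tp}y=\{(\operatorname{tp}x,l):x<y,\ l\in\Lambda(x,y)\}.$$
The type determines the height, and induction on height shows that there are finitely many types. For types $\theta\ne\theta'$, put $\Lambda^*(\theta,\theta')=\{l:(\theta,l)\in\theta'\}$, and put $\Lambda^*(\theta,\theta)=\{0\}$. Then
$$\Lambda^*(\theta,\operatorname{tp}y)=\bigcup_{\operatorname{tp}x=\theta}\Lambda(x,y),$$
and applying this identity twice shows that $\Lambda^*$ satisfies (L2).

Let $\Theta$ be the set of types of nodes of height at least two, and let $Y=X\sqcup\Theta$. For $\theta,\theta'\in\Theta$ and $y\in X$, define
$$\Lambda(\bot,\theta)=\Lambda^*(\operatorname{tp}\bot,\theta)-1,\qquad \Lambda(\theta,\theta')=\Lambda^*(\theta,\theta'),\qquad \Lambda(\theta,y)=\Lambda^*(\theta,\operatorname{tp}y)+1,$$
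and put $\Lambda(y,\theta)=\emptyset$ if $y\ne\bot$. Condition (L1) holds because a node of height at least two does not cover $\bot$.

For (L2), set $\operatorname{tp}\theta=\theta$, and let $\epsilon$ be $1$ on $\Theta$ and $0$ on $X$. For all $p,q\in Y$ we have
$$\Lambda(p,q)\subseteq\Lambda^*(\operatorname{tp}p,\operatorname{tp}q)+\epsilon(p)-\epsilon(q),$$
with equality if $p\in\Theta\cup\{\bot\}$. This proves (L2) for triples starting in $\Theta\cup\{\bot\}$, and all other relevant triples lie in $X$. The relation $\Lambda(p,q)\ne\emptyset$ is therefore a partial order with extreme nodes $\bot$ and $\top$.

Let $U\subseteq X\setminus\{\bot\}$ be nonempty and upward closed, and put $G=\{\bot\}\cup\Theta\cup U$. For $y\notin G$ we have $\Lambda(x,y)=\Lambda(x,s)+1$ for all $x\in G$, where $s=\bot$ if $y$ has height one in $X$ and $s=\operatorname{tp}y$ otherwise. Taking $U$ finite proves (L3). The same formula gives an admissible ordering: take $F=\{\bot,\top\}\cup\Theta$ and well-order the other nodes with those of greater height first.

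Conditions (E1) and (E2) are clear, and (E3) is (B2). Finally, if $1\in\Lambda(\bot,w)$, then $w$ is in $\Theta$ or is a height one node of $X$. This gives (E4). ∎

## 3. Length Systems from Local Domains

We show that the spectrum of every local domain lies in a length system. The lengths will be the dimensions of formal branches, so we first check that these are stable under flat extensions.

**Lemma 3.1.** *Let $(S,\mathfrak n)\to(S',\mathfrak n')$ be a flat local map between quotients of regular local rings, with $\sqrt{\mathfrak nS'}=\mathfrak n'$. If $P\in\operatorname{Spec}S$ and $P'$ is minimal over $PS'$, then $P'\cap S=P$ and $\dim S'/P'=\dim S/P$.*

*Proof.* The first claim follows from going down. For the second we may assume $P=0$.

Let $D$ be a quotient of a $g$-dimensional regular local ring $G$. By local duality, the $i$th local cohomology module of $D$ at its maximal ideal has the same annihilator as $\operatorname{Ext}_G^{g-i}(D,G)$. Localizing this Ext module shows that the annihilator lies in a given minimal prime $\mathfrak p$ of $D$ exactly when $i=\dim D/\mathfrak p$.

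Thus, for $i\ne\dim S$, some nonzero $c\in S$ kills $H^i_{\mathfrak n}(S)$. It also kills $H^i_{\mathfrak n'}(S')=H^i_{\mathfrak n}(S)\otimes_SS'$. Since $c\notin P'$, we have $\dim S'/P'\ne i$. ∎

**Theorem 3.2.** *Let $(A,M)$ be a local domain. Then $\operatorname{Spec}A$ is a subposet of a length system $Y$ with $\bot=(0)$, $\top=M$, and*
$$d(\mathfrak p,\mathfrak q)=\operatorname{ht}(\mathfrak q/\mathfrak p)\qquad\text{for }\mathfrak p\subseteq\mathfrak q.$$
*If $A$ is normal, $w\in Y$, and $1\in\Lambda(\bot,w)$, then at most one nonzero prime $\mathfrak p$ satisfies $\mathfrak p\le w$.*

*Proof.* Let $T=\widehat A$, and let $\Omega=\operatorname{Spec}T\times\mathbb Z$ be a disjoint union of copies of $\operatorname{Spec}T$. The *level* of $(Q,i)$ is $\dim T/Q+i$. Put $\tau(Q,i)=(Q,i+1)$. By the generic points of a closed set $Z$ we mean those of its irreducible components. Let $Z_r$ be the union of the components of $Z$ whose generic points have level $r$. There are finitely many such components.

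Let $\mathcal Z$ be the smallest family of closed sets that contains $V_{\mathfrak p}=V(\mathfrak pT)\times\mathbb Z$ for every $\mathfrak p\in\operatorname{Spec}A$ and is stable under the operations
$$Z\cup Z',\qquad Z\cap Z',\qquad \overline{Z\setminus Z'},\qquad Z_r.\tag{3.1}$$
This family is stable under $\tau^{\pm1}$. An *atom of level $r$* is a minimal nonempty $E\in\mathcal Z$ with $E=E_r$.

If $Z\in\mathcal Z$ contains one generic point of such an atom $E$, then $(E\cap Z)_r=E$ by minimality, so $E\subseteq Z$. Also, for $Z\in\mathcal Z$, each $Z_r$ is a finite union of atoms: remove one atom using the third operation, and induct on the number of components. In particular, the intersection of two atoms is a finite union of atoms.

*Step 1: $E_{\mathfrak p}=(V_{\mathfrak p})_0$ is an atom.* Its generic points are $\xi_Q=(Q,-\dim T/Q)$ with $Q$ minimal over $\mathfrak pT$. We must show that each $Z\in\mathcal Z$ contains all of these or none.

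Put $S=\widehat{A_{\mathfrak p}}$ and $S_Q=\widehat{T_Q}$. In their spectra, let the level of a prime be its coheight. There are natural maps
$$\alpha_Q:\operatorname{Spec}S_Q\to\operatorname{Spec}S,\qquad \beta_Q:\operatorname{Spec}S_Q\to\Omega,$$
where $\beta_Q(P)=(P\cap T,-\dim T/Q)$. Apply Lemma 3.1 to $S\to S_Q$ and $T_Q\to S_Q$, and use that $T$ is catenary. For either map $\gamma$ and any point $\xi$ of its target, we find that each generic point of $\gamma^{-1}(\overline{\{\xi\}})$ maps to $\xi$ and has the same level as $\xi$. The generic points of $\gamma^{-1}(Z)$ are therefore exactly those arising in this way from the generic points $\xi$ of $Z$. Hence $\gamma^{-1}$ commutes with the operations (3.1).

Now $\beta_Q^{-1}(V_{\mathfrak p'})=\alpha_Q^{-1}(V(\mathfrak p'S))$ for every prime $\mathfrak p'$ of $A$. It follows that each $Z\in\mathcal Z$ satisfies $\beta_Q^{-1}(Z)=\alpha_Q^{-1}(Z^*)$ for a closed set $Z^*$ independent of $Q$. So $\xi_Q\in Z$ if and only if $Z^*$ contains the closed point of $\operatorname{Spec}S$, a condition independent of $Q$.

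*Step 2: the lengths.* Let $Y$ be the set of atoms of level zero, and put
$$\Lambda(E,E')=\{k:\tau^kE\supseteq E'\}.$$
Comparing generic points gives $0\le k\le\dim T$ for such $k$, and $k=0$ forces $E=E'$. Condition (L2) is clear. Together with the bound on $k$, it gives $\Lambda(E,E)=\{0\}$. Thus (L1) holds, and $\Lambda(E,E')\ne\emptyset$ defines a partial order.

For any generic point $(Q,i)$ of $E\in Y$, we have $k\in\Lambda(E_{\mathfrak p},E)$ exactly when $(Q,i)\in(V_{\mathfrak p})_k$. Hence
$$\Lambda(E_{\mathfrak p},E)=\{\operatorname{ht}(Q/P):P\subseteq Q,\ P\text{ minimal over }\mathfrak pT\}.\tag{3.2}$$
In particular, $E_{\mathfrak p}\le E$ exactly when $\mathfrak p\subseteq Q\cap A$. So $\mathfrak p\mapsto E_{\mathfrak p}$ is an embedding and $E_{(0)}$ is the least node. Every atom contains a point $(MT,i)$, so $E_M$ is the greatest node. If $\mathfrak p\subseteq\mathfrak q$ and $Q$ is minimal over $\mathfrak qT$, then (3.2) and flatness give
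$$d(E_{\mathfrak p},E_{\mathfrak q})=\dim T_Q/\mathfrak pT_Q=\operatorname{ht}(\mathfrak q/\mathfrak p).$$

If $1\in\Lambda(E_{(0)},E)$, then $T_Q$ has a one-dimensional component by (3.2). Hence $\operatorname{depth}A_{Q\cap A}\le\operatorname{depth}T_Q\le1$. For normal $A$ this forces $\operatorname{ht}(Q\cap A)\le1$, which proves the last assertion.

*Step 3: the frames.* Start with a finite subset of $Y$ containing its extreme nodes. For members $E,E'$, only finitely many translates $\tau^kE$ meet $E'$. Whenever neither of $\tau^kE$ and $E'$ contains the other, write their intersection as a finite union of atoms, and adjoin the level zero translates of these atoms. Such an intersection contains no generic point of either set, so it has smaller Krull dimension than both. If we repeat the procedure, atoms first adjoined in round $j$ have Krull dimension at most $\dim T-j$. We therefore end with a finite set $F$ such that any intersection of two translates of members of $F$ is a finite union of such translates.

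Given $y\in Y$, choose $\tau^ms$ minimal among the finitely many translates of members of $F$ that contain $y$. Suppose that $x\in F$ and $\tau^kx\supseteq y$. One of the translates making up $\tau^kx\cap\tau^ms$ contains a generic point of $y$, so it contains $y$ and equals $\tau^ms$. Thus $\tau^kx\supseteq y$ if and only if $\tau^kx\supseteq\tau^ms$. This is (2.1). ∎

## 4. Local Domain Construction

Throughout this section, $Y$ is a length system with $\bot\ne\top$ and an admissible ordering $(F,\prec)$, and $K$ is an infinite field with $|K|\ge|Y|$. We build a ring $B$ from the frame $F$ by gluing, and then locate the other nodes in $\operatorname{Spec}B$.

Let $R$ be the polynomial ring over $K$ in the variables $t_0,t_1,\ldots$ and $\zeta_{w,i,j}$, where $w\in Y\setminus F$ and $i,j\ge1$. Finite intersections, minimal primes, and heights of finitely generated ideals of $R$ can be computed in finitely many variables. In particular, $\operatorname{ht}(\mathfrak b/\mathfrak a)=\operatorname{ht}\mathfrak b-\operatorname{ht}\mathfrak a$ for finitely generated primes $\mathfrak a\subseteq\mathfrak b$.

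An *edge* $e:x\to y$ is a triple $(x,y,l)$ with $x<y$ in $F$ and $l\in\Lambda(x,y)$. Its length is $|e|=l$. It is *short* if $x=\bot$ and $l=1$. A *path* is a possibly empty sequence of consecutive edges, and its length is the sum of their lengths. There are finitely many paths, and the lengths of those from $x$ to $y$ are exactly the elements of $\Lambda(x,y)$.

Choose distinct constants $c_e\in K$, one for each edge. A path $u$ determines a word $(u_1,\ldots,u_{|u|})$ in which each edge $e$, in turn, contributes $|e|$ copies of $c_e$. Define a surjective $K$-algebra map $\rho_u:R\to R$ that fixes the variables $\zeta$. It is the identity if $u$ is empty, and otherwise it is given by
$$(t_0,t_1,t_2,\ldots)\longmapsto\begin{cases}(t_0+u_1,u_2,\ldots,u_{|u|},t_1,t_2,\ldots)&\text{if $u$ starts at }\bot,\\ (t_0,u_1,\ldots,u_{|u|},t_1,t_2,\ldots)&\text{if not.}\end{cases}$$
Then $\rho_{uv}=\rho_v\circ\rho_u$. The kernel of $\rho_u$ has height $|u|-1$ in the first case and $|u|$ in the second.

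Working downward from $I_\top=R$, define the following ideals for $x\in F$ and edges $e:x\to y$:
$$L_e=\begin{cases}t_0R\cap I_y&\text{if $e$ is short,}\\0&\text{if not,}\end{cases}\qquad J_e=\rho_e^{-1}(L_e),\qquad I_x=\bigcap_{e\text{ starts at }x}J_e.$$
Thus $J_e=\ker\rho_e$ unless $e$ is short, in which case
$$J_e=(t_0-c_e)R\ \cap\bigcap_{e'\text{ starts at }y}\ker\rho_{ee'}.\tag{4.1}$$

For a path $u$ ending at $\top$, put $\mathfrak m_u=\rho_u^{-1}(t_0R)$. Let $N_x$ be the localization of $R$ at the complement of the union of the $\mathfrak m_u$ with $u$ starting at $x$, and put $N=N_\bot$. These primes are generated in finitely many variables, so $N_x$ is a localization of a polynomial ring in finitely many variables over a field. In particular, it is an excellent UFD. Since $\rho_u^{-1}(\mathfrak m_v)=\mathfrak m_{uv}$, a path $u$ from $x$ to $y$ induces $\rho_u:N_x\to N_y$. We use the same symbol for an ideal of $R$ and its localizations.

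**Lemma 4.1.** *The map $(\rho_e):N_x\to\prod_{e:x\to y}N_y/L_e$ is surjective with kernel $I_x$.*

*Proof.* Let $u$ be a path from $x$ to $\top$. If $u$ begins with $e$, then $J_e\subseteq\mathfrak m_u$. We prove the converse, so suppose $J_e\subseteq\mathfrak m_u$.

If $e$ is not short, then $t_1-c_e\in\mathfrak m_u$. Hence $c_e$ is a letter of the word of $u$, and $e$ must be the first edge. If $e:\bot\to y$ is short, (4.1) shows that $\mathfrak m_u$ contains $t_0-c_e$, or contains $t_1-c_{e'}$ for an edge $e'$ starting at $y$. In the first case $u_1=c_e$. In the second case $u_2=c_{e'}$, so $u$ begins with an edge of length one from $\bot$ to $y$, which is $e$.

It follows that the $J_e$ are pairwise comaximal in $N_x$. It also follows that $N_x/J_e$ is the semilocalization of $R/J_e$ at the primes $\mathfrak m_{ev}$, so $\rho_e$ identifies it with $N_y/L_e$. The Chinese remainder theorem finishes the proof. ∎

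Let $B$ be the ring of all $f\in N$ such that, for any two nonempty paths $u,v$ from $\bot$ to the same node,
$$\rho_uf\equiv\rho_vf\pmod{t_0},\qquad\text{and}\qquad\rho_uf=\rho_vf\ \text{ if }|u|,|v|\ge2.\tag{4.2}$$

**Lemma 4.2.** *The ring $B$ is a quasi-excellent local domain, and $N$ is finite over $B$. Let $u$ be a path from $\bot$ to $y$, and let $\mathfrak q$ be a prime of $N_y$ not containing $I_y$. If $|u|\ne1$ or $t_0\in\mathfrak q$, then every prime of $N$ lying over $B\cap\rho_u^{-1}(\mathfrak q)$ equals $\rho_v^{-1}(\mathfrak q)$ for some path $v$ from $\bot$ to $y$.*

*Proof.* Consider the ring
$$C=\Big\{(f_x)\in\prod_{x\in F}N_x:\ \rho_ef_x\equiv f_y\pmod{L_e}\text{ for every edge }e:x\to y\Big\}.$$
For $(f_x)\in C$ and a path $u$ from $\bot$ to $y$, we have
$$\rho_uf_\bot=f_y\ \text{ if }|u|\ne1,\qquad\rho_uf_\bot\equiv f_y\pmod{t_0}\ \text{ if }|u|=1.\tag{4.3}$$
Indeed, the error in $L_e$ allowed by a short edge is killed by any following edge. Thus $f_\bot\in B$. Conversely, given $f\in B$, put $f_y=\rho_uf$ for a longest path $u$ from $\bot$ to $y$. Then (4.2) shows that $(f_y)\in C$. So $B$ is the image of $C$ in $N$.

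By Lemma 4.1, a compatible family on an upward closed subset of $F$ extends to an element of $C$, one node at a time. In particular:

$(*)$ For $g\in I_xN_x$, some element of $C$ has $f_x=g$ and has $f_y=0$ for all $y\not\le x$.

We claim that each $N_x$ is a finite $C$-module. By downward induction and Lemma 4.1, $N_x/I_x$ is finite, and by $(*)$, $I_xN_x\subseteq C\cdot1$. This proves the claim. Hence $N$ is finite over $B$, and $B$ is Noetherian by the Eakin–Nagata theorem. It is local because (4.2) gives all the primes $\mathfrak m_u$ of $N$ the same contraction. Quasi-excellence descends along finite maps of Noetherian rings that are surjective on spectra [7, Theorem 3.1], so $B$ is quasi-excellent.

Call a pair $(x,\mathfrak q)$, with $\mathfrak q\in\operatorname{Spec}N_x$, *terminal* if $I_x\not\subseteq\mathfrak q$. Distinct terminal pairs $(x,\mathfrak q)$ and $(x',\mathfrak q')$ contract to distinct primes of $C$. To see this when $x\ne x'$, assume $x'\not\le x$ and apply $(*)$ to some $g\in I_x\setminus\mathfrak q$. When $x=x'$, assume $\mathfrak q'\not\subseteq\mathfrak q$ and take $g\in I_x\mathfrak q'\setminus\mathfrak q$.

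If $(x,\mathfrak q)$ is not terminal, Lemma 4.1 gives an edge $e:x\to y$ and a prime $\mathfrak q'\supseteq L_e$ of $N_y$ with $\mathfrak q=\rho_e^{-1}(\mathfrak q')$. The two pairs have the same contraction to $C$. Iterating, we see that each prime of $N$ is the preimage, along some path, of the unique terminal pair with the same contraction to $C$. Together with (4.3), this proves the last assertion. ∎

For $y\in Y$, let $\bar y$ be its base in $F$, and write $\Lambda(\bar y,y)=\{h(y)\}$. If $l\in\Lambda(x,y)$, then $h(x)+l\in\Lambda(\bar x,y)=\Lambda(\bar x,\bar y)+h(y)$. Therefore
$$l=|u|+h(y)-h(x)\quad\text{for some path $u$ from $\bar x$ to $\bar y$.}\tag{4.4}$$
We now place the nodes of $Y$, using the classical device of generic linear combinations.

**Lemma 4.3.** *There are finitely generated primes $\mathfrak q_y$ of $R$, for $y\in Y$, with the following properties. Here $\mathfrak q_{u,y}$ denotes $\rho_u^{-1}(\mathfrak q_y)$ for a path $u$ ending at $\bar y$.*

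1. *$\mathfrak q_\bot=0$, and $\mathfrak q_x=t_0R$ for all other $x\in F$. Moreover, $\mathfrak q_{\bar y}\subseteq\mathfrak q_y$ and $\operatorname{ht}(\mathfrak q_y/\mathfrak q_{\bar y})=h(y)$.*
2. *$I_{\bar y}\not\subseteq\mathfrak q_y$.*
3. *For $u$ from $\bar x$ to $\bar y$, we have $\mathfrak q_x\subseteq\mathfrak q_{u,y}$ if and only if $|u|+h(y)-h(x)\in\Lambda(x,y)$.*
4. *If $y\ne\bot$ and $u,v$ start at $\bot$, then $\mathfrak q_{u,y}\not\subseteq\ker\rho_v$.*
5. *For $u$ from $\bar x$ to $\bar y$, we have $\operatorname{ht}\mathfrak q_{u,y}-\operatorname{ht}\mathfrak q_x=|u|+h(y)-h(x)$.*
6. *If $u,v$ start at the same node and $\mathfrak q_{u,y}\subseteq\mathfrak q_{v,z}$, then $v=uu'$ for some path $u'$, and $\mathfrak q_y\subseteq\mathfrak q_{u',z}$.*

*Proof.* Property (5) follows from (1) and the height of $\ker\rho_u$.

Property (6) follows from (1) and (2). Indeed, by surjectivity we may cancel the common initial segment of $u$ and $v$, and we must then show that $u$ is empty. Suppose it begins with $e$. Then $\mathfrak q_{u,y}$ contains $J_e$ and $t_i-c_e$, where $i=0$ if $e$ starts at $\bot$ and $i=1$ otherwise. If $v$ is empty, this contradicts (2) for $z$. If $v$ begins with $e'\ne e$, then $\mathfrak q_{v,z}$ contains both $t_i-c_e$ and $t_i-c_{e'}$, which is impossible.

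For nonempty $u$, property (4) also follows from (1), since $t_0-u_1\in\mathfrak q_{u,y}$.

All six properties hold on $F$. We proceed by recursion along $\prec$, arranging that $\mathfrak q_y$ is generated by polynomials in the $t_i$ and the $\zeta_{y',i,j}$ with $y'\preceq y$. Fix $w\notin F$. Let $R'$ be the $K$-subalgebra generated by the $t_i$ and the $\zeta_{y,i,j}$ with $y\prec w$, and call an ideal *old* if it is extended from $R'$. The ideals $I_x$ and the primes already constructed are old. So are the images and preimages of old ideals under each $\rho_u$.

Take $a$ and $m$ from (W1). Then $\Lambda(a,w)=\{m\}$, $m\ge1$, $\bar a=\bar w$, and $h(w)=h(a)+m$. Call $\mathfrak q_{u,y}$ *required* if $y\in G_w$, the path $u$ runs from $\bar w$ to $\bar y$, and
$$|u|+h(y)-h(w)\in\Lambda(w,y).$$
There are finitely many required primes by (W2), and at least one by (4.4) with $y=\top$. By (L2), (3), and (5), each contains $\mathfrak q_a$ and has height greater than $m$ over it. Let $b_1,\ldots,b_r\in R'$ generate their intersection, and put
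$$\mathfrak c=\mathfrak q_a+(g_1,\ldots,g_m),\qquad g_i=\sum_{j=1}^r\zeta_{w,i,j}\,b_j.$$

By Krull's height theorem, a minimal prime of $\mathfrak c$ contains no required prime, so it omits some $b_j$. For any $b_j\notin\mathfrak q_a$, we can solve the equations $g_i=0$ for the $m$ variables $\zeta_{w,i,j}$ after inverting $b_j$. Thus $(R/\mathfrak c)[1/b_j]$ is a polynomial ring over $(R'/(\mathfrak q_a\cap R'))[1/b_j]$. So exactly one minimal prime of $\mathfrak c$ omits $b_j$. It has height $m$ over $\mathfrak q_a$ and meets $R'$ in $\mathfrak q_a\cap R'$. In particular it omits every $b_l\notin\mathfrak q_a$, and so it is the only minimal prime of $\mathfrak c$. Call it $\mathfrak q_w$. We have:

- (i) an old ideal lies in $\mathfrak q_w$ if and only if it lies in $\mathfrak q_a$;
- (ii) an old prime contains $\mathfrak q_w$ if and only if it contains a required prime.

For (ii), observe that an old prime containing $g_1$ contains all its coefficients $b_j$.

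Property (1) is now clear, (2) follows from (i), and the remaining case of (4) follows from (ii).

It remains to check (3). For $x\in G_w$ and $u$ from $\bar x$ to $\bar w$, apply (i) to $\rho_u(\mathfrak q_x)$ and use (W1):
$$\mathfrak q_x\subseteq\mathfrak q_{u,w}\iff\mathfrak q_x\subseteq\mathfrak q_{u,a}\iff|u|+h(a)-h(x)\in\Lambda(x,a)\iff|u|+h(w)-h(x)\in\Lambda(x,w).$$
Now let $z\in G_w$ and let $v$ run from $\bar w$ to $\bar z$. If $|v|+h(z)-h(w)\in\Lambda(w,z)$, then $\mathfrak q_{v,z}$ is required, so it contains $\mathfrak q_w$. Conversely, suppose $\mathfrak q_w\subseteq\mathfrak q_{v,z}$. By (ii), $\mathfrak q_{v,z}$ contains a required prime $\mathfrak q_{u,y}$. By (6) and (3), $v=uu'$ with $|u'|+h(z)-h(y)\in\Lambda(y,z)$. Then (L2) gives $|v|+h(z)-h(w)\in\Lambda(w,z)$. The pair $(w,w)$ involves only the empty path, so the recursion is complete. ∎

**Theorem 4.4.** *The quasi-excellent local domain $(B,M)$ contains $K$ and has $|B|=|B/M|=|K|$. There is an embedding $\psi:Y\to\operatorname{Spec}B$ with $\psi(\bot)=(0)$ and $\psi(\top)=M$ such that:*

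1. *$\operatorname{ht}(\psi(y)/\psi(x))=d(x,y)$ for $x\le y$.*
2. *If $b\in B$ and $Q\in\operatorname{Ass}(B/bB)$, then $\operatorname{ht}Q\le1$, or $Q\subseteq\psi(w)$ for some $w$ with $1\in\Lambda(\bot,w)$, or $Q$ contains no $\psi(x)$ with $x\ne\bot$.*

*Proof.* The first sentence holds because $K\subseteq B\subseteq N$ and $|N|=|K|$.

By (4.4) and Lemma 4.3(3), applied to the pair $(y,\top)$, the prime $\mathfrak q_y$ survives in $N_{\bar y}$. Define $\psi(y)=B\cap\mathfrak q_{u,y}N$, where $u$ is a path from $\bot$ to $\bar y$. By (4.2), this does not depend on $u$. By Lemma 4.2, these $\mathfrak q_{u,y}$ are all the primes of $N$ over $\psi(y)$.

Fix $u$ from $\bot$ to $\bar x$. By parts (6) and (3) of Lemma 4.3, the primes over $\psi(y)$ that contain $\mathfrak q_{u,x}$ are the $\mathfrak q_{uv,y}$ with $|v|+h(y)-h(x)\in\Lambda(x,y)$. By part (5) and (4.4), their heights over $\mathfrak q_{u,x}$ form exactly the set $\Lambda(x,y)$. The extension $B/\psi(x)\subseteq N/\mathfrak q_{u,x}$ is finite, so lying over shows that $\psi(x)\subseteq\psi(y)$ if and only if $\Lambda(x,y)\ne\emptyset$. In a finite extension of domains, the height of a prime is the largest height of a prime above it. This proves (1).

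For (2), we may assume $b\ne0$. Then $Q=\{q\in B:qf\in B\}$ for some fraction $f\notin B$. If $f\notin N$, then $Q$ lies in a height one prime of the UFD $N$. If $f\in N$ violates an equality in (4.2), then $\rho_u(q)(\rho_uf-\rho_vf)=0$ for $q\in Q$, so $Q\subseteq\ker\rho_u$ with $|u|\ge2$. Otherwise $f$ violates a congruence in (4.2) involving a short edge $e$, and the same argument modulo $t_0$ gives $Q\subseteq(t_0-c_e)N$.

By (4.1), a height one prime of $N$ containing $I_\bot$ is itself of one of the last two forms. So $Q$ lies in a prime $\mathfrak h$ of $N$ of one of three kinds.

- If $\operatorname{ht}\mathfrak h=1$ and $I_\bot\not\subseteq\mathfrak h$, then $\mathfrak h$ is the only prime over $B\cap\mathfrak h$ by Lemma 4.2. Hence $\operatorname{ht}Q\le1$.
- If $\mathfrak h=(t_0-c_e)N$ for a short edge $e:\bot\to w$, then $B\cap\mathfrak h=\psi(w)$ and $1\in\Lambda(\bot,w)$.
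- If $\mathfrak h=\ker\rho_u$ with $|u|\ge2$, then Lemma 4.2, with $\mathfrak q=0$, shows that every prime over $B\cap\mathfrak h$ is some $\ker\rho_v$. Going up and Lemma 4.3(4) show that $B\cap\mathfrak h$ contains no $\psi(x)$ with $x\ne\bot$. ∎

## 5. UFD Construction

We first state the results that we need from [3] and [4]; they are also collected in [1, Section 7]. Let $(B,M)$ be a local domain of depth at least two with uncountable residue field, and put
$$\mathcal D=\bigcup_{b\in B}\operatorname{Ass}(B/bB).$$

**Definition 5.1** ([3, Definition 4.3]). A *PN-subring* of $B$ is an infinite quasi-local UFD $(S,M\cap S)$ contained in $B$ such that $|S|<|B/M|$ and $\operatorname{ht}(P\cap S)\le1$ for all $P\in\mathcal D$.

We call a PN-subring $S'\supseteq S$ a *good extension* of $S$ if $|S'|=|S|$ and prime elements of $S$ stay prime in $S'$.

**Lemma 5.2** ([3, Lemmas 4.4, 4.11, 4.10], [4, Proposition 2.6]). *Let $S$ be a PN-subring of $B$.*

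1. *Suppose that $a\in B$ and that $a+P$ is transcendental over $S/(S\cap P)$ for every $P\in\bigcup_{s\in S}\operatorname{Ass}(B/sB)$. Then $S[a]_{M\cap S[a]}$ is a good extension of $S$.*
2. *Let $b\in B$, and let $Q$ be a prime contained in no member of $\mathcal D$. Then some good extension $S'$ meets $b+M^2$, contains generators of $Q$, and satisfies $IB\cap S'=I$ for all its finitely generated ideals $I$.*
3. *Let $\lambda$ be an ordinal whose predecessors all have cardinality less than $|B/M|$. Let $(S_\alpha)_{\alpha<\lambda}$ start at $S$, with good extensions at successor steps and unions at limit steps. Its union has cardinality at most $\max(|S|,|\lambda|)$ and has all the properties of a PN-subring except possibly the cardinality bound.*
4. *Suppose that a quasi-local subring $(A,M\cap A)$ maps onto $B/M^2$ and satisfies $IB\cap A=I$ for all its finitely generated ideals $I$. Then $A$ is Noetherian and $\widehat A=\widehat B$.*

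**Theorem 5.3.** *Let $X$ be a poset of dimension at least two having a factorial envelope $Y$ with an admissible ordering, and let $k$ be a field. There are a local UFD $A\supseteq k$ and a dimension-preserving saturated embedding $\phi:X\to\operatorname{Spec}A$ such that*
$$\operatorname{ht}(\phi(y)/\phi(x))=d(x,y)\qquad\text{whenever }x\le y\text{ and }\operatorname{ht}x\ne1.\tag{5.1}$$

*Proof.* Heights of nodes are taken in $X$. Enlarge $k$ so that $\kappa=|k|$ is infinite and at least $|Y|$. Choose a field $K\supseteq k$ with $|K|>\kappa$, and take $B$ and $\psi$ from Theorem 4.4. Part (2) of that theorem and (E4) give:

$(**)$ Each member of $\mathcal D$ contains $\psi(x)$ for at most one $x\in X\setminus\{\bot\}$.

Thus, if $\operatorname{ht}x\ge2$, no member of $\mathcal D$ contains $\psi(x)$. Taking $x=\top$ shows that $\operatorname{depth}B\ge2$.

List the height one nodes as $(x_\alpha)_{\alpha<\lambda}$ with $\lambda\le\kappa$. Let $\mathcal D_\alpha$ be the set of members of $\mathcal D$ containing $\psi(x_\alpha)$. For each such $P$ the ring $B_P$ has depth one, so $P$ is associated to $B/bB$ for any fixed nonzero $b\in\psi(x_\alpha)$. Hence $\mathcal D_\alpha$ is finite.

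Starting with $S_0=k$, we construct a chain of PN-subrings $S_\alpha$ of cardinality $\kappa$ such that
$$S_\alpha\cap P=(0)\qquad\text{for }P\in\mathcal D_\beta,\ \beta\ge\alpha.\tag{5.2}$$
At limits take unions, using Lemma 5.2(3). Given $S_\alpha$, put
$$\mathcal C=\bigcup_{s\in S_\alpha}\operatorname{Ass}(B/sB)\ \cup\ \bigcup_{\beta>\alpha}\mathcal D_\beta\ \cup\ \{\psi(y):y\in X,\ x_\alpha\not\le y\}.$$
Then $|\mathcal C|\le\kappa$, and no member of $\mathcal C$ contains $\psi(x_\alpha)$. For the three parts of $\mathcal C$, this follows respectively from (5.2), from $(**)$, and from the fact that $\psi$ is an embedding.

Let $b_0,\ldots,b_r$ generate $\psi(x_\alpha)$. Each $P\in\mathcal C$ contains $\sum_j\nu^jb_j$ for only finitely many $\nu\in K$, so some $a\in\psi(x_\alpha)$ avoids every $P\in\mathcal C$. The elements $\mu a$, for $\mu\in K$, are distinct modulo each such $P$, and at most $\kappa$ of them are algebraic over $S_\alpha/(S_\alpha\cap P)$. Choose $a_\alpha=\mu a$ transcendental modulo every $P\in\mathcal C$, and let $S_{\alpha+1}$ be the extension given by Lemma 5.2(1). Transcendence preserves (5.2). Moreover, for $y\in X$,
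$$a_\alpha\in\psi(y)\iff x_\alpha\le y.\tag{5.3}$$

Next, index the pairs $(b,x)$ with $b\in B$ and $\operatorname{ht}x\ge2$ by the initial ordinal of cardinality $|K|$. Starting from $S_\lambda$, apply Lemma 5.2(2) to each pair $(b,\psi(x))$ in turn, taking unions at limits. By Lemma 5.2(3), the final union $A$ is a quasi-local UFD. It maps onto $B/M^2$. It satisfies $IB\cap A=I$ for finitely generated $I$, because any finite subset of $A$ lies in a successor stage. By Lemma 5.2(4), $A$ is local and $\widehat A=\widehat B$. Hence $A\to B$ is faithfully flat and
$$\dim A=\dim B=d(\bot,\top)=\dim X.$$

Put $\phi(x)=A\cap\psi(x)$. If $\operatorname{ht}x\ne1$, then $\phi(x)B=\psi(x)$, so $\phi(x)\subseteq\phi(y)$ implies $x\le y$. For $\operatorname{ht}x=1$, the same implication follows from (5.3). Thus $\phi$ is an embedding.

By going down, $\operatorname{ht}\phi(x_\alpha)\le\operatorname{ht}\psi(x_\alpha)=1$, so $\operatorname{ht}\phi(x_\alpha)=1$. If $x\le y$ and neither node has height one, then
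$$A_{\phi(y)}/\phi(x)A_{\phi(y)}\longrightarrow B_{\psi(y)}/\psi(x)B_{\psi(y)}$$
is a flat local map whose closed fiber is a field, so the two rings have equal dimension. This proves (5.1).

Finally, let $x<_c y$. If $\operatorname{ht}x\ne1$, then $\phi(y)$ covers $\phi(x)$ by (5.1) and (E1). If $\operatorname{ht}x=1$, then $\operatorname{ht}\phi(y)=2$ by (5.1) and (E3), with the same conclusion. ∎

## 6. Characterization of Dimension-Preserving Saturated Embeddings

**Theorem 6.1.** *Let $X$ be a countable poset.*

1. *$X$ has a dimension-preserving saturated embedding into the spectrum of a local UFD if and only if it has a factorial envelope.*
2. *$X$ has a dimension-preserving saturated embedding into the spectrum of a local domain if and only if it has an envelope.*

*The ring can be chosen to contain any given field, and in (2) to be quasi-excellent. The "only if" statements hold in every cardinality.*

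*Proof.* Let $\phi:X\to\operatorname{Spec}A$ be such an embedding, with $(A,M)$ a local domain. A chain of length $\dim X$ maps to a chain from $(0)$ to $M$, so both primes lie in $\phi(X)$. The length system of Theorem 3.2 is then an envelope of $X$.

Suppose that $A$ is a UFD. It is normal, so (E4) holds. If $\bot<_c x<_c y$ in $X$, then $\phi(x)$ has height one and is principal. Hence $\phi(y)$ is minimal over an ideal with two generators and has height two. This gives (E3).

Conversely, suppose that $X$ has an envelope. If $\dim X\le1$, then $X$ is a chain and we use $k$ or $k[[t]]$. Otherwise apply Lemma 2.4, followed by Theorem 5.3 for (1) and Theorem 4.4 for (2). ∎

For the following class of posets, no auxiliary structure or cardinality restriction is needed in the statement.

**Corollary 6.2.** *Let $X$ be a finite-dimensional poset in which every nonminimal node lies below only finitely many nodes. Then $X$ has a dimension-preserving saturated embedding $\phi$ into the spectrum of a local UFD if and only if (B1) and (B2) hold.*

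*The UFD can contain any given field. Moreover, we can arrange that $\operatorname{ht}(\phi(y)/\phi(x))$ is the length of a longest chain from $x$ to $y$ whenever $x\le y$ and $\operatorname{ht}x\ne1$. In particular, $\operatorname{ht}\phi(y)=\operatorname{ht}y$ for all $y$.*

*Proof.* Necessity follows from Theorem 6.1, since $\operatorname{ht}y\le d(\bot,y)$ in any envelope. Sufficiency is clear in dimension at most one. Otherwise it follows from Lemma 2.6 and Theorem 5.3. ∎

The exception at height one is unavoidable. There $\phi(x)$ is principal, which forces $\operatorname{ht}(\phi(y)/\phi(x))=\operatorname{ht}\phi(y)-1$.

**Corollary 6.3.** *For every $n$ and every field $k$, there is an $n$-dimensional local UFD $A_n\supseteq k$ such that every finite poset of dimension $n$ satisfying (B1) and (B2) has a height-preserving saturated embedding into $\operatorname{Spec}A_n$.*

*Proof.* We may assume $n\ge2$. Take disjoint representatives of all these posets, identify their least nodes, and identify their greatest nodes. Heights and covers within each poset are unchanged, and Corollary 6.2 applies to the union. ∎

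**Corollary 6.4.** *Every countable graded poset in which any two nodes have finitely many minimal upper bounds has a dimension-preserving saturated embedding into the spectrum of a local UFD. A countable poset of dimension three has such an embedding if and only if it satisfies (B1) and (B2) and any two distinct height one nodes have finitely many common upper bounds.*

*Proof.* The first statement follows from Lemma 2.5 and Theorem 6.1. In dimension three, (B1) and (B2) force the poset to be graded, so the listed conditions are sufficient. For the necessity of the last condition, note that a height two node above distinct height one nodes $x,x'$ maps to a minimal prime of $\phi(x)+\phi(x')$. ∎

**Corollary 6.5.** *If a countable poset has a saturated embedding into the spectrum of a local domain of dimension $n$, then it has one into the spectrum of a local UFD of dimension $n+1$.*

*Proof.* Adjoin to its image a chain of primes of length $n$. Then repeatedly adjoin a saturated chain between each comparable pair. The union is a countable poset $X'$ of dimension $n$ whose inclusion in the spectrum is saturated, so it has an envelope $Y$. Add a new least node $\bot'$ to $X'$ and to $Y$, with $\Lambda(\bot',y)=\Lambda(\bot,y)+1$ for $y\in Y$. Adding $\bot'$ to a frame gives a frame, and $1\in\Lambda(\bot',y)$ only for $y=\bot$. The new envelope is therefore factorial, and Theorem 6.1 applies. ∎

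Envelopes also detect obstructions that have no finite counterpart.

**Example 6.6.** Let $X$ be the five-dimensional poset with covering relations
$$\bot<a<x_i<y_i<z_{ij}<\top,\qquad a<b_{ij}<z_{ij}\qquad(i,j\ge1).$$
It satisfies (B1) and (B2), and any two nodes have a least upper bound. It also satisfies the conclusion of McAdam's theorem. Nevertheless, it has no envelope.

Suppose it had one. By (2.1) and (L1), if $x$ is in a frame, $y$ is not, and $1\in\Lambda(x,y)$, then $x$ is the base of $y$ and $m=1$. Choose a frame $F\ni a$ and a node $y_i\notin F$. Then choose a frame $F'$ containing $a$ and $y_i$, and a node $z_{ij}\notin F'$. The observation for $F'$ gives $\Lambda(a,z_{ij})=\Lambda(a,y_i)+1$. The chain through $b_{ij}$ gives $2\in\Lambda(a,z_{ij})$, so $1\in\Lambda(a,y_i)$. The observation for $F$ now gives $\Lambda(a,y_i)=\{1\}$, contradicting the chain through $x_i$.

We finish by showing that Theorem 6.1 does not extend to all cardinalities.

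**Theorem 6.7.** *There is a three-dimensional poset $X$ of cardinality $2^{\aleph_0}$ that has a factorial envelope but has no saturated embedding into the spectrum of any Noetherian ring.*

*Proof.* A *point* is a triple $(\nu,i,j)$, where $\nu$ is a finite sequence of natural numbers, $1\le i\le|\nu|$, and $j\in\mathbb N$. For $r\in\mathbb N^{\mathbb N}$, write $r|m=(r(0),\ldots,r(m-1))$. A *line* is one of the sets
$$C_{\nu,i}=\{(\nu,i,j):j\in\mathbb N\},\qquad D_r=\{(r|m,i,j):1\le i\le m,\ j\le r(m)\}.$$
Distinct lines have finite intersection. Let $X$ consist of $\bot$, the lines, the points, and $\top$, with each line lying below its points. By Lemma 2.5, $X$ is a factorial envelope of itself.

Suppose that $\phi:X\to\operatorname{Spec}A$ is a saturated embedding with $A$ Noetherian. Localize at $\phi(\top)$, and let $(T,\mathfrak m)$ be the completion. For each point $p$, choose a prime $Q_p$ minimal over $\phi(p)T$. Then $\dim T/Q_p=1$. For a set $S$ of points, put
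$$I_S=\bigcap_{p\in S}Q_p,\qquad H_S(n)=\operatorname{length}T/(I_S+\mathfrak m^n).$$

Let $L$ be a line and $p\in L$. By flatness, $Q_p$ has height one over some minimal prime $P$ of $\phi(L)T$, and $\dim T/P=2$ because $T$ is catenary. There are finitely many such $P$, so $\dim T/I_L\le2$. One of them, say $P_L$, lies in $Q_p$ for infinitely many $p\in L$. Infinitely many height one primes of a Noetherian domain intersect in zero, so $I_L\subseteq P_L$. The primes $P_L$ are distinct, since $P_L$ contracts to $\phi(L)$.

For $|\nu|=m\ge1$, put $U_\nu=\bigcup_iC_{\nu,i}$. The ring $T/I_{U_\nu}$ has dimension two and at least $m$ components of that dimension, so its multiplicity is at least $m$. Choose $n_\nu\ge1$ with $H_{U_\nu}(n_\nu)\ge mn_\nu^2/3$. By Chevalley's lemma on descending sequences of ideals in a complete local ring, there is $g(\nu)\in\mathbb N$ such that the set $S_\nu=\{(\nu,i,j):1\le i\le m,\ j\le g(\nu)\}$ satisfies
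$$I_{S_\nu}\subseteq I_{U_\nu}+\mathfrak m^{n_\nu}.$$

Define $r$ by $r(0)=0$ and $r(m)=g(r|m)$ for $m\ge1$. Then $D_r\supseteq S_{r|m}$, so
$$H_{D_r}(n_{r|m})\ge\frac m3\,n_{r|m}^2\qquad\text{for every }m\ge1.$$
But $\dim T/I_{D_r}\le2$, so $H_{D_r}(n)/n^2$ is bounded. This is a contradiction. ∎

If all but countably many of the lines $D_r$ are deleted, the remaining poset embeds in the spectrum of a three-dimensional local UFD by Corollary 6.4. So the embeddability of an uncountable poset cannot be tested on its countable subposets.
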